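# Elementary proofs of oracle inequalities under interval censoring case 1

Claude

*Autonomous unpublished manuscript*

**Abstract:** Brunel and Comte (2009) proved that a penalized mean square estimator built from current status data adapts to the smoothness of the distribution function. We prove their oracle inequality using Hoeffding's lemma and one Gaussian integral, taken over each model. The proof needs no chi-square deviation bound, covering argument, sum of two models or comparison of norms. It applies to every design and to every penalty constant larger than $1/4$. We also give independent proofs, from first principles, of the risk bounds for their quotient estimator.

## Contents

1. Introduction
2. Definition of the estimators
3. Study of the quotient estimator
4. Study of the mean square estimator
5. Proofs

## 1. Introduction

Let $X$ be a lifetime with distribution function $F$, inspected once at an independent random time $U$. Under interval censoring case 1, only $U$ and the current status $\delta=\mathbb I_{(X\le U)}$ are recorded. The nonparametric maximum likelihood estimator of $F$ then converges at rate $n^{-1/3}$, see Groeneboom and Wellner (1992). To take advantage of smoothness, Brunel and Comte (2009) introduced a quotient of two projection estimators and a penalized mean square estimator. Their main result, Theorem 4.1, is an oracle inequality for the latter. Its proof combines the inequality of Talagrand (1996) with a comparison of empirical and integrated norms due to Baraud (2002).

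It is known that these tools can be lightened. Plancade (2013) works conditionally on the design and obtains the inequality, for the estimator truncated to $[0,1]$, with any penalty constant above $1/4$. Once the design is fixed, the shortest proofs we know follow the scheme of Birgé and Massart (2001). See Rigollet (2015) for sub-Gaussian noise, Massart and Rivoirard (2025) for Rademacher noise, and Wang (2026, Lemma S.6.1) for a recent Gaussian version. In this scheme, the selected estimator is compared with a fixed competitor, which produces a cross term. The cross term is bounded by projecting the noise on a space containing both functions, and is then split so that part of it can be absorbed by the loss. Finally, a chi-square type bound for the projected noise is proved and summed over the models. Hsu, Kakade and Zhang (2012) obtain such a bound by Gaussian integration.

Here, we apply Gaussian integration directly to a multiple of the loss minus the contrast. This is a concave quadratic function on each model, so the exponential of its maximum equals, up to an explicit factor, the integral of its exponential. It is therefore enough to control one fixed function at a time, which Hoeffding's lemma does. No cross term has to be bounded: the enlarged spaces, the absorption step and the separate chi-square bound all disappear.

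The ingredients are classical. Bounding a risk through an exponential moment of "loss minus contrast" goes back to Barron and Cover (1991) for countable families. Chatterjee and Barron (2014) treat linear models in this way, by discretization and with a penalty carrying a factor $\log n$. The quadratic function is an offset process in the sense of Liang, Rakhlin and Sridharan (2015), and the integration device is the one used by Hsu *et al.* (2012). Our contribution is the short proof obtained by combining them.

Section 2 recalls the model and the estimators. Section 3 deals with the quotient estimator, and Section 4 states the main theorem. Most proofs are gathered in Section 5. The whole proof of the main theorem is in Sections 5.1 and 5.2, and it uses nothing from Section 3.

## 2. Definition of the estimators

### *2.1. Model and assumptions*

We observe $n$ independent copies $(U_i,\delta_i)$ of $(U,\delta)$ and estimate $F$ on $A=[0,1]$. All functions are restricted to $A$ and extended by zero. Accordingly, we set $\delta_i=0$ when $U_i\notin A$, which changes the contrasts below by additive constants only. The model has the following property:

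$$\text{given } U_1,\dots,U_n,\text{ the }\delta_i\text{ are independent Bernoulli variables with means }F(U_i). \tag{2.1}$$

We write $\mathbb E_U$ for the conditional expectation given $U_1,\dots,U_n$. The norm of $\mathbb L^2(A)$ is $\|\cdot\|$, and $\|t\|_n^2=n^{-1}\sum_i t^2(U_i)$.

The next assumption serves only for the quotient estimator and for rates of convergence.

**[A1]** $U$ has a density $g$, and $0<g_0\le g\le g_1<\infty$ on $A$.

### *2.2. Spaces of approximation*

Let $(S_m)_{m\in\mathcal M_n}$ be a finite collection of distinct linear subspaces of $\mathbb L^2(A)$, with finite dimensions $D_m\ge1$. We denote by $h_m$ the orthogonal projection of a function $h$ on $S_m$. Three conditions will be considered.

$(\mathcal H_0)$ The dimensions $D_m$ are distinct.

$(\mathcal H_1)$ For every $m$, $D_m\le n$ and $\|t\|_\infty\le\Phi_0\sqrt{D_m}\,\|t\|$ for all $t\in S_m$.

$(\mathcal H_2)$ The spaces are nested, that is, totally ordered by inclusion.

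Clearly $(\mathcal H_2)$ implies $(\mathcal H_0)$. All three conditions hold for the trigonometric spaces [T], the dyadic piecewise polynomials [DP] and the wavelet spaces [W] of Brunel and Comte (2009).

### *2.3. Quotient estimator*

Put $\psi=Fg$, so that $\mathbb E[\delta_1t(U_1)]=\langle t,\psi\rangle$. Let $\hat\psi_m$ minimize over $S_m$ the contrast

$$\gamma_n^\psi(t)=\|t\|^2-\frac2n\sum_{i=1}^n\delta_it(U_i).$$

Let $\hat m$ minimize $\gamma_n^\psi(\hat\psi_m)+\mathrm{pen}^\psi(m)$, and set $\tilde\psi=\hat\psi_{\hat m}$. The same construction, with $\mathbb I_A(U_i)$ in place of $\delta_i$ and with penalty $\kappa\Phi_0^2D_m/n$, gives an estimator $\tilde g$ of $g$. The quotient estimator is

$$\tilde F=\min\{1,\max(0,\tilde\psi/\tilde g)\},$$

with $\tilde F=0$ where $\tilde g=0$.

### *2.4. Regression estimator*

Let $\hat F_m$ be any minimizer over $S_m$ of

$$\gamma_n^{MS}(t)=\frac1n\sum_{i=1}^n[\delta_i-t(U_i)]^2 .$$

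For a deterministic penalty $\mathrm{pen}^{MS}$, let $\hat m_0$ minimize $\gamma_n^{MS}(\hat F_m)+\mathrm{pen}^{MS}(m)$. The mean square estimator is $\hat F_{\hat m_0}$.

## 3. Study of the quotient estimator

### *3.1. Adaptive estimation of $\psi$*

Set

$$p=\int_0^1\psi(x)\,dx,\qquad \hat p=\frac1n\sum_{i=1}^n\delta_i,\qquad w_m=\Phi_0^2\,p\,\frac{D_m}{n}.$$

We assume $p>0$, since otherwise $\tilde\psi=\psi=0$ almost surely. To treat deterministic and estimated penalties together, we use the condition

$$\mathrm{pen}^\psi\ge0,\quad\text{and}\quad \mathrm{pen}^\psi(m)\ge\kappa w_m\ \text{ for all } m \text{ on the event }\Omega=\{\hat p\ge p/2\}. \tag{3.1}$$

It holds for every deterministic penalty at least equal to $\kappa w_m$, and for the random penalty $2\kappa\Phi_0^2\hat pD_m/n$.

**Theorem 3.1.** *Assume* [A1], $(\mathcal H_1)$ *and* $(\mathcal H_2)$. *There is a universal constant $c_0\ge16$ with the following properties. If (3.1) holds with $\kappa=32$, then*

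$$\mathbb E\|\tilde\psi-\psi\|^2\le\inf_{m\in\mathcal M_n}\Big(\|\psi-\psi_m\|^2+3\,\mathbb E\,\mathrm{pen}^\psi(m)\Big)+\frac{c_0}n\Big(\Phi_0^2+\frac{\|\psi\|^2}p\Big). \tag{3.2}$$

*If (3.1) holds with $\kappa=2c_0$, then*

$$\mathbb E\|\tilde\psi-\psi\|^2\le\inf_{m\in\mathcal M_n}\Big(2\|\psi-\psi_m\|^2+4\,\mathbb E\,\mathrm{pen}^\psi(m)\Big)+\frac{2c_0\Phi_0^2}n. \tag{3.3}$$

Note that $\|\psi\|^2/p\le g_1$. The theorem and its proof apply to $\tilde g$ as well, with $\mathbb I_A(U_i)$ in place of $\delta_i$.

**Remark 3.1.** Inequality (3.3) contains Theorem 3.1 of Brunel and Comte (2009), whose remainder is allowed to depend on $\Phi_0$ and $p$. With the random penalty it gives their Theorem 3.2, the mean $\hat p$ being computed as in Section 2.1. If $\hat p$ also counts observations outside $A$, the penalty is larger and (3.3) still applies, with $\mathbb P(X\le U)$ replacing $p$ in the expected penalty. Bounds of this type originate in Birgé and Massart (1997).

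### *3.2. Application to the distribution function*

The passage to the quotient is deterministic.

**Proposition 3.1.** *At every point of $A$, $\ g\,|\tilde F-F|\le|\tilde\psi-\psi|+|\tilde g-g|$. Hence, under* [A1],

$$\|\tilde F-F\|^2\le\frac2{g_0^2}\Big(\|\tilde\psi-\psi\|^2+\|\tilde g-g\|^2\Big). \tag{3.4}$$

*Proof.* If $\tilde g\le0$, then $g|\tilde F-F|\le g\le|\tilde g-g|$. If $\tilde g>0$, write

$$g(\tilde F-F)=\tilde F(g-\tilde g)+(\tilde\psi-\psi)+(\tilde F\tilde g-\tilde\psi).$$

When $\tilde F>F$, we have $\tilde F>0$, so the last term is nonpositive. When $\tilde F<F$, we have $\tilde F<1$, so it is nonnegative. In both cases it can be dropped when bounding $g|\tilde F-F|$, and $0\le\tilde F\le1$ gives the result. □

Inequality (3.4) implies Proposition 3.3 of Brunel and Comte (2009). Since no sup-norm bound on $\tilde g-g$ is used, their smoothness assumption on $g$ and their restriction $\log n\le D_m\le\sqrt n$ are not needed.

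## 4. Study of the mean square estimator

We now state the main result.

**Theorem 4.1.** *Assume $(\mathcal H_0)$, and let $\mathrm{pen}^{MS}(m)\ge\kappa_0D_m/n$ with $\kappa_0>1/4$. For every $C>4\kappa_0/(4\kappa_0-1)$, there is a constant $C'$, depending only on $\kappa_0$ and $C$, such that almost surely*

$$\mathbb E_U\|\hat F_{\hat m_0}-F\|_n^2\le C\inf_{m\in\mathcal M_n}\Big(\inf_{t\in S_m}\|t-F\|_n^2+\mathrm{pen}^{MS}(m)\Big)+\frac{C'}n. \tag{4.1}$$

*If $\kappa_0\ge5/4$, one may take $C=4$ and $C'=0$.*

Choosing $t=F_m$ and integrating over the design yields

$$\mathbb E\|\hat F_{\hat m_0}-F\|_n^2\le C\inf_{m\in\mathcal M_n}\Big(\mathbb E\|F_m-F\|_n^2+\mathrm{pen}^{MS}(m)\Big)+\frac{C'}n. \tag{4.2}$$

**Remark 4.1.** Theorem 4.1 of Brunel and Comte (2009) has the random quantity $\|F_m-F\|_n^2$ on its right-hand side. It can be read conditionally on the design or in expectation, and (4.1) and (4.2) give both readings. Their statement concerns [T] with dimensions at most $\sqrt n/\ln n$, or [DP] and [W] with dimensions at most $n/\ln^2n$, and its constants depend on $\Phi_0$ and $g$. These restrictions are absent here, as they are in the conditional bound of Plancade (2013).

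Rates follow in the usual way. Under [A1], $\mathbb E\|F_m-F\|_n^2\le g_1\|F_m-F\|^2$. Suppose that $\|F_m-F\|\le LD_m^{-\alpha}$, which is the approximation property of Besov balls (Barron, Birgé and Massart (1999), Lemma 12). If the collection contains a dimension of order $n^{1/(2\alpha+1)}$ and $\mathrm{pen}^{MS}(m)=\kappa_0D_m/n$, then the right-hand side of (4.2) is $O(n^{-2\alpha/(2\alpha+1)})$.

## 5. Proofs

### *5.1. Hoeffding's lemma*

Let $x\cdot y$ and $|x|$ denote the scalar product and the norm of $\mathbb R^n$. Put $\mu=(F(U_i))_{i\le n}$ and $\varepsilon=(\delta_i-F(U_i))_{i\le n}$.

**Lemma 5.1** (Hoeffding (1963))**.** *For every $h\in\mathbb R^n$, $\ \mathbb E_U\,e^{h\cdot\varepsilon}\le e^{|h|^2/8}$.*

*Proof.* The function $u\mapsto\log\mathbb E_Ue^{u\varepsilon_i}$ and its derivative vanish at $0$. Its second derivative is the variance of a Bernoulli law, hence at most $1/4$. The function is therefore at most $u^2/8$, and we conclude by the independence in (2.1). □

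### *5.2. Proof of Theorem 4.1*

We fix the design and omit the superscript $MS$. Put $b=1-1/C$, let $0<\lambda<2b$, and define on $\mathbb R^n$

$$Q(x)=2\,\varepsilon\cdot(x-\mu)-b\,|x-\mu|^2 .$$

For $x=(t(U_i))_{i\le n}$, expanding the square in the contrast gives

$$\frac1nQ(x)=\frac1C\|t-F\|_n^2-\big[\gamma_n(t)-\gamma_n(F)\big]. \tag{5.1}$$

The space $V_m=\{(t(U_i))_{i\le n}:t\in S_m\}$ has dimension $d_m\le D_m$. Let $Q_m$ be the maximum of $Q$ on $V_m$, attained at $x_m$. Then $Q(x)=Q_m-b|x-x_m|^2$ on $V_m$. We integrate $e^{\lambda Q}$ for the Lebesgue measure of $V_m$ (the unit mass if $d_m=0$) and apply Lemma 5.1 at each $x$:

$$\Big(\frac{\pi}{\lambda b}\Big)^{d_m/2}\mathbb E_Ue^{\lambda Q_m}=\int_{V_m}\mathbb E_Ue^{\lambda Q(x)}dx\le\int_{V_m}e^{-\lambda(b-\lambda/2)|x-\mu|^2}dx\le\Big(\frac{\pi}{\lambda(b-\lambda/2)}\Big)^{d_m/2}.$$

The last step holds because replacing $\mu$ by its projection on $V_m$ can only decrease $|x-\mu|$. Consequently,

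$$\mathbb E_Ue^{\lambda(Q_m-n\,\mathrm{pen}(m))}\le q^{D_m},\qquad\text{where } q=e^{-\lambda\kappa_0}\Big(1-\frac\lambda{2b}\Big)^{-1/2}.$$

The condition on $C$ reads $\kappa_0>1/(4b)$, so we can fix $\lambda$ small enough that $q<1$. By Jensen's inequality and $(\mathcal H_0)$,

$$\mathbb E_U\big[Q_{\hat m_0}-n\,\mathrm{pen}(\hat m_0)\big]\le\frac1\lambda\log\sum_{m\in\mathcal M_n}q^{D_m}\le\frac1\lambda\log\frac q{1-q}.$$

With (5.1) at $t=\hat F_{\hat m_0}$, this gives

$$\frac1C\,\mathbb E_U\|\hat F_{\hat m_0}-F\|_n^2\le\mathbb E_U\big[\gamma_n(\hat F_{\hat m_0})+\mathrm{pen}(\hat m_0)-\gamma_n(F)\big]+\frac1{n\lambda}\log\frac q{1-q}.$$

For any $m$ and $t\in S_m$, the definition of the estimator bounds the bracket by $\gamma_n(t)+\mathrm{pen}(m)-\gamma_n(F)$, whose conditional mean is $\|t-F\|_n^2+\mathrm{pen}(m)$. This proves (4.1).

If $\kappa_0\ge5/4$, take $C=4$ and $\lambda=1$. Then $q=\sqrt3\,e^{-\kappa_0}<1/2$, and the logarithm is negative. □

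### *5.3. Proof of Theorem 3.1*

#### *5.3.1. A preliminary lemma*

Bounds like the next one are usually deduced from Talagrand's inequality; see Janz (2026) for recent martingale inequalities of the same kind. We add one summand at a time, as in Pinelis (1994). The reduction of a norm to scalar increments is in the spirit of Rakhlin and Sridharan (2017), and the smoothed norm is a familiar potential in online learning, see Abernethy *et al.* (2008).

**Lemma 5.2.** *Let $Z_1,\dots,Z_n$ be i.i.d. centered vectors in a Euclidean space. Let $M,s,v>0$ satisfy $\|Z_1\|\le M$, $\mathbb E\|Z_1\|^2\le s^2$, and $\mathbb E\langle t,Z_1\rangle^2\le v$ whenever $\|t\|\le1$. Then*

$$\mathbb E\bigg(\Big\|\frac1n\sum_{i=1}^nZ_i\Big\|^2-\frac{7s^2}n\bigg)_+\le28\Big(\frac{4M^2}{n^2}+\frac vn\,e^{-s/(2\sqrt v)}\Big).$$

*Proof.* Put $r=s\sqrt n$, $\rho(x)=(r^2+\|x\|^2)^{1/2}$ and $\lambda=\min\{1/(2M),1/\sqrt{nv}\}$. Fix $x$, and let

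$$\Delta=\rho(x+Z_1)-\rho(x),\qquad \xi=\langle x/\rho(x),Z_1\rangle.$$

Concavity of the square root gives $\Delta-\xi\le\|Z_1\|^2/(2r)$. As $\rho$ is $1$-Lipschitz, $e^{\lambda\Delta}\le e^{1/2}\le2$. Moreover $|\lambda\xi|\le1$. By convexity of the exponential,

$$e^{\lambda\Delta}\le e^{\lambda\xi}+\lambda(\Delta-\xi)e^{\lambda\Delta}\le1+\lambda\xi+\lambda^2\xi^2+\lambda\|Z_1\|^2/r .$$

Hence $\mathbb Ee^{\lambda\Delta}\le\exp(\lambda^2v+\lambda s^2/r)$ for every $x$. Let $T=\sum_iZ_i$. Applying this bound $n$ times, starting from $\rho(0)=r$, we get

$$\mathbb Ee^{\lambda\|T\|}\le\mathbb Ee^{\lambda\rho(T)}\le e^{2\lambda r+n\lambda^2v}\le e^{2\lambda r+1}.$$

We now use $(a+z)^2\le\frac{10}9a^2+10z^2$ with $a=5r/2$, and then $u_+^2\le e^u$:

$$\mathbb E(\|T\|^2-7r^2)_+\le10\,\mathbb E(\|T\|-5r/2)_+^2\le\frac{10e}{\lambda^2}\,e^{-\lambda r/2}\le28\big(4M^2+nv\,e^{-s/(2\sqrt v)}\big).$$

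Dividing by $n^2$ ends the proof. □

#### *5.3.2. Proof of the theorem*

We omit the superscript $\psi$, and $c$ denotes universal constants that may change from line to line. Set

$$B_m=\|\psi-\psi_m\|^2,\qquad\chi_m=\|\hat\psi_m-\psi_m\|,\qquad R=\max_{m\in\mathcal M_n}\big(\chi_m^2-\mathrm{pen}(m)/4\big)_+ .$$

For an orthonormal basis $(\varphi_\ell)$ of $S_m$, let $K_m(u)=\sum_\ell\varphi_\ell(u)\varphi_\ell$. Since $\langle K_m(u),t\rangle=t(u)$ on $S_m$, condition $(\mathcal H_1)$ gives $\|K_m(u)\|\le\Phi_0\sqrt{D_m}$. We have $\hat\psi_m=n^{-1}\sum_i\delta_iK_m(U_i)$ and $\mathbb E\hat\psi_m=\psi_m$, so that

$$\|\hat\psi_m\|\le\hat p\,\Phi_0\sqrt{D_m},\qquad\|\psi_m\|\le p\,\Phi_0\sqrt{D_m},\qquad\mathbb E\chi_m^2\le w_m. \tag{5.2}$$

If $S_m\subset S_k$, then $\hat\psi_m$ is the projection of $\hat\psi_k$ on $S_m$. As $\gamma_n(\hat\psi_m)=-\|\hat\psi_m\|^2$, it follows that $\gamma_n(\hat\psi_m)-\gamma_n(\hat\psi_k)=\|\hat\psi_k-\hat\psi_m\|^2$. It also follows that $\chi_m\le\chi_k$.

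*A deterministic bound.* We claim that for every $m$,

$$\|\tilde\psi-\psi\|^2\le B_m+3\,\mathrm{pen}(m)+2R. \tag{5.3}$$

Write $k=\hat m$. If $S_k\subset S_m$, the definition of $k$ gives $\|\hat\psi_k-\hat\psi_m\|^2\le\mathrm{pen}(m)$, and so

$$\|\hat\psi_k-\psi\|^2=B_m+\|\hat\psi_k-\psi_m\|^2\le B_m+2\,\mathrm{pen}(m)+2\chi_m^2 .$$

If $S_m\subset S_k$, then $\hat\psi_k-\hat\psi_m$ is the sum of $\psi_k-\psi_m$ and of an orthogonal projection of $\hat\psi_k-\psi_k$. Therefore

$$\mathrm{pen}(k)-\mathrm{pen}(m)\le\|\hat\psi_k-\hat\psi_m\|^2\le2(B_m-B_k)+2\chi_k^2,$$

and

$$\|\hat\psi_k-\psi\|^2=B_k+\chi_k^2\le B_m+\mathrm{pen}(m)/2+2\big(\chi_k^2-\mathrm{pen}(k)/4\big).$$

In both cases (5.3) follows.

*Proof of (3.2).* It remains to bound $\mathbb ER$. The variable $n\hat p$ is binomial, so

$$\mathbb P(\Omega^c)\le e^{np/2}\,\mathbb Ee^{-n\hat p}\le e^{np/2-np(1-1/e)}\le e^{-np/8}. \tag{5.4}$$

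On $\Omega^c$, (5.2) and $D_m\le n$ give $R\le4\Phi_0^2np^2$. Since $u^2e^{-u/8}$ is bounded for $u\ge0$, we obtain $\mathbb E(R\,\mathbb I_{\Omega^c})\le c\,\Phi_0^2/n$.

On $\Omega$ we have $R\le\max_m(\chi_m^2-8w_m)_+$. Let $\theta=8/7$, and group the models in blocks $\{m:\theta^{j-1}<D_m\le\theta^j\}$, $j\ge0$. For a nonempty block, let $m_j$ be its largest model and put $L_j=\Phi_0^2\theta^j$. Within this block, $\chi_m\le\chi_{m_j}$ and $8w_m\ge7pL_j/n$.

We apply Lemma 5.2 to $Z_i=\delta_iK_{m_j}(U_i)-\psi_{m_j}$, with

$$M=2\sqrt{L_j},\qquad s^2=pL_j,\qquad v=\|\psi\|\sqrt{L_j}.$$

The value of $v$ comes from $\int t^2\psi\le\|t\|_\infty\|t\|\,\|\psi\|$. Put $y_j=s/\sqrt v$, so that $v=y_j^2\|\psi\|^2/p$. Summing over the nonempty blocks,

$$\mathbb E(R\,\mathbb I_\Omega)\le\sum_j\mathbb E\Big(\chi_{m_j}^2-\frac{7pL_j}n\Big)_+\le\frac c{n^2}\sum_jL_j+\frac{c\,\|\psi\|^2}{np}\sum_jy_j^2e^{-y_j/2}.$$

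The sum of the $L_j$ is at most $c\,\Phi_0^2n$, because $\theta^j<\theta n$. The last sum is at most $c$, because the $y_j$ lie in a geometric progression of ratio $\theta^{1/4}$ and $y^2e^{-y/2}\le c\min(y,1/y)$. Thus

$$\mathbb ER\le\frac cn\Big(\Phi_0^2+\frac{\|\psi\|^2}p\Big),$$

and (5.3) gives (3.2) with a universal $c_0$, which we take at least $16$.

*Proof of (3.3).* If $np<c_0$, let $m^*$ be the largest model. By (5.2),

$$\mathbb ER\le\mathbb E\chi_{m^*}^2\le\Phi_0^2\,p\le c_0\Phi_0^2/n,$$

and (5.3) gives the result.

If $np\ge c_0$, then $\mathbb P(\Omega)\ge1/2$ by (5.4), so $\mathbb E\,\mathrm{pen}(m)\ge c_0w_m$. Using $\|\psi\|^2=B_m+\|\psi_m\|^2$ and (5.2), we get for every $m$

$$\frac{c_0\|\psi\|^2}{np}\le B_m+c_0w_m\le B_m+\mathbb E\,\mathrm{pen}(m).$$

Inserting this in (3.2) gives (3.3). □
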